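\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\JJJ}{\mathcal{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Double power NLS up to the minimal mass]{Optimal mass-energy scattering criterion for one-dimensional double power Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the line with a focusing power $4<p_1\leq 6$ and an arbitrary defocusing power $p_0>p_1$. We prove that every $H^1$ solution with less mass than all the stationary waves scatters, and we find the optimal scattering region in the mass-energy plane. We also obtain a dichotomy below the unstable waves, for arbitrarily large masses, and we describe the solutions of minimal mass. No symmetry is assumed. The proof rests on a Morawetz identity whose weight is a function of the cumulative mass.
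\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We are interested in the long time behaviour of the solutions of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^{p_0}u-|u|^{p_1}u,\qquad x\in\R^d,\quad \tfrac4d<p_1<p_0 .
\end{equation}
The flow preserves the mass $M(u)=\int|u|^2$, the momentum $P(u)=\Im\int\overline u\,\nabla u$ and the energy
\[
E(u)=\int|\nabla u|^2+\frac{2}{p_0+2}|u|^{p_0+2}-\frac{2}{p_1+2}|u|^{p_1+2}.
\]
We say that $u$ scatters forward (respectively backward) in time if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$ (respectively $t\to-\infty$).

For $\omega$ in an interval $(0,\omega_*)$, the equation
\begin{equation}\label{Ell}
-\Delta Q+\omega Q=Q^{p_1+1}-Q^{p_0+1}
\end{equation}
has a unique positive, radial, decaying solution $Q_\omega$ (see \cite{LeNo20} for $d\geq2$). It generates a stationary wave $e^{i\omega t}Q_\omega$, which does not scatter. Let
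\[
m_\sharp=\inf_{0<\omega<\omega_*}M(Q_\omega),\qquad
\mathsf e_\sharp(m)=\inf\big\{E(Q_\omega):\ M(Q_\omega)=m\big\},
\]
so that $\mathsf e_\sharp(m)=+\infty$ for $m<m_\sharp$. Soliton resolution predicts that these waves and their Galilean transforms are what limits scattering. In particular, it is conjectured that all solutions below the minimal mass of the stationary waves scatter; see the introduction of \cite{DuPh24}.

Duyckaerts and Phan \cite{DuPh24}, extending the work of Killip, Oh, Pocovnicu and Visan \cite{KiOhPoVi17} on the cubic-quintic equation in $\R^3$, proved scattering in a region
\[
\mathcal R=\big\{0<M(u)<m_c,\ E(u)<\mathsf e(M(u))\big\}
\]
on which the virial functional
\[
\Phi(u)=\int|\nabla u|^2+\frac{dp_0}{2(p_0+2)}|u|^{p_0+2}-\frac{dp_1}{2(p_1+2)}|u|^{p_1+2}
\]
is positive. Their result is conditional when $p_0$ is energy-supercritical. Here $m_c$ is the mass beyond which the energy can be negative, and $\mathsf e(m)$ is infinite exactly when $m$ is below a certain mass $\tilde m_c<m_c$. It is left open in \cite{DuPh24} whether the restriction at $\tilde m_c$ comes from the method. For the cubic-quintic equation, Killip, Murphy and Visan \cite{KiMuVi21} showed that it does, by enlarging $\mathcal R$ by a non-explicit amount.

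We prove the conjecture, together with its mass-energy version, in the following setting.

\begin{assumption}\label{A}
$d=1$, $4<p_1\leq6$ and $p_1<p_0<\infty$.
\end{assumption}

In dimension one, all $H^1$ solutions are global.

\begin{theorem}\label{T:main}
Under Assumption \ref{A}, let $u_0\in H^1(\R)$ satisfy
\[
E(u_0)<\mathsf e_\sharp\big(M(u_0)\big).
\]
Then the solution $u$ of \eqref{NLS} with initial data $u_0$ scatters in both time directions. In particular, every solution with $M(u)<m_\sharp$ scatters, whatever its energy.
\end{theorem}

The region in Theorem \ref{T:main} cannot be enlarged. Indeed $E(e^{i\xi x}Q_\omega)=E(Q_\omega)+\xi^2M(Q_\omega)$, so every pair $(m,e)$ with $m\geq m_\sharp$ and $e\geq\mathsf e_\sharp(m)$ is the mass and energy of a travelling wave.

\begin{remark}
Theorem \ref{T:main} strictly improves \cite[Theorem 1.2]{DuPh24} for these exponents. Since $\Phi(Q_\omega)=0$, we have $\mathsf e\leq\mathsf e_\sharp$. Moreover $\tilde m_c<m_\sharp$. Otherwise, as $\Phi\geq0$ on functions of mass at most $\tilde m_c$ (see \cite[Section 3]{DuPh24}), a wave $Q$ of mass $m_\sharp$ would minimize $\Phi$ at fixed mass. Subtracting \eqref{Ell} from the Euler--Lagrange equation, we would find that $(p_0-4)Q^{p_0}-(p_1-4)Q^{p_1}$ is constant, which is absurd.
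\end{remark}

In dimension one, $M(Q_\omega)$ decreases from $+\infty$ to $m_\sharp$ and then increases to $+\infty$, see \cite{Ohta95,Maeda08,KfLeTs22}. We use this only for the following comments. Since $\frac{d}{d\omega}E(Q_\omega)=-\omega\frac{d}{d\omega}M(Q_\omega)$, and $E(Q_\omega)\to0$ as $\omega\to0$, the waves of the decreasing branch have positive energy. The wave of minimal mass is one of them, whereas $m_c$ is the mass of a wave of zero energy. Thus $m_\sharp<m_c$, and the conjecture, which is written with $m_c$ in \cite{DuPh24}, must be read with $m_\sharp$. For $m>m_\sharp$ there are two waves of mass $m$, and the one on the decreasing branch, which is unstable, has the larger energy. Our second result identifies the scattering solutions up to this higher level. It applies to arbitrarily large masses.

\begin{theorem}\label{T:dichotomy}
Under Assumption \ref{A}, let $\omega$ be such that $\frac{d}{d\omega}M(Q_\omega)\leq0$, and let $u_0\in H^1(\R)$ satisfy $M(u_0)=M(Q_\omega)$ and $E(u_0)<E(Q_\omega)$.
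\begin{enumerate}
\item If $\|u_0\|_{\infty}<\|Q_\omega\|_{\infty}$, then $u$ scatters in both time directions.
\item Otherwise $\|u(t)\|_{\infty}>\|Q_\omega\|_{\infty}$ for all $t$, and $u$ scatters in neither direction.
\end{enumerate}
\end{theorem}

Both theorems follow from the next one, in which the energy plays no role.

\begin{theorem}\label{T:rigidity}
Under Assumption \ref{A}, let $\omega$ be such that $\frac{d}{d\omega}M(Q_\omega)\leq0$, and let $u$ be an $H^1$ solution of \eqref{NLS} with $M(u)\leq M(Q_\omega)$. If $\frac{d}{d\omega}M(Q_\omega)<0$, assume also that $\|u(t)\|_\infty\leq\|Q_\omega\|_\infty$ for all $t\geq0$. Then either $u$ scatters forward in time, or $M(u)=M(Q_\omega)$ and
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \inf_{\vartheta,y\in\R}\big\|u(t)-e^{i(\vartheta+\xi x)}Q_\omega(\cdot-y)\big\|_{L^2}=0,\qquad \xi=\frac{P(u)}{M(u)}.
\end{equation}
\end{theorem}

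In particular, every solution of mass $m_\sharp$ either scatters or converges in $L^2$, up to the symmetries, to the wave of minimal mass.

We do not settle the conjecture for $d\geq2$, nor for $d=1$ and $p_1>6$. The bound $p_1\leq6$ is needed only for the positivity estimates of Section \ref{S:var}, and we do not claim that it is optimal.

The proofs do not use concentration-compactness. We replace the virial by
\[
I(t)=2\Im\int b\Big(\int_{-\infty}^x|u(t)|^2\Big)\,\overline u\,\partial_xu\,dx .
\]
Write $|u|^2$ as a function $R$ of the cumulative mass. Then $I'(t)$ is an explicit first order functional of $R$ alone, and $Q_\omega^2$ becomes the solution $q$ of a Dirichlet problem on an interval of length $M(Q_\omega)$. We choose $b'=-\partial_\omega(1/q)$, which corresponds to moving the mass along the branch of stationary waves. The main step, Theorem \ref{T:positivity}, shows that the resulting functional is nonnegative and vanishes only at $0$ and $q$. It is proved by the classical method of calibrations: we add an exact derivative that makes the integrand pointwise nonnegative.

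For linear $b$, the formula for $I'$ is the one-dimensional interaction Morawetz identity of Planchon and Vega \cite{PlVe09} and of Colliander, Grillakis and Tzirakis \cite{CoGrTz09}. The mass variable is the Lagrangian coordinate of gas dynamics. Other multipliers built from the cumulative mass were used to prove blow-up by Liu and Yang \cite{LiYa26}, following earlier work of Yang.

The study of scattering for combined powers goes back to \cite{Zhang06,TaViZh07}. When the focusing power is mass-critical, the threshold is the mass of the ground state of the single power equation, see \cite{Cheng20,Murphy21,YaZhLi26}. For the local dynamics near a wave of minimal mass, we refer to \cite{CoPe03,MaRaSi10,CuMa18}.

Section \ref{S:prelim} introduces the mass variable and the Morawetz identity. Section \ref{S:var} contains the positivity theorem and two lower bounds on the energy. Theorems \ref{T:main}, \ref{T:dichotomy} and \ref{T:rigidity} are proved in Section \ref{S:scatt}.

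\section{Preliminaries}\label{S:prelim}

From now on, Assumption \ref{A} is in force.

\subsection{Cauchy theory}\label{sub:Cauchy}
We use the following standard facts (see \cite{Ca03}). For $u_0\in H^1(\R)$, equation \eqref{NLS} has a unique solution $u\in C(\R,H^1)$. It conserves $M$, $E$ and $P$, depends continuously on $u_0$ in $C([-T,T],H^1)$, and belongs to $C(\R,H^3)$ if $u_0\in H^3$. It is bounded in $H^1$, because $E(u)\geq\|\partial_xu\|_2^2-CM(u)$. Two solutions satisfy
\begin{equation}\label{Lip}
\|u(t)-v(t)\|_2\leq e^{C|t|}\|u(0)-v(0)\|_2,
\end{equation}
where $C$ depends only on their $H^1$ bounds. As $\partial_tu$ is bounded in $H^{-1}$, interpolation shows that $t\mapsto u(t)$ is uniformly continuous with values in $L^2\cap L^\infty$. Since $\overline u(-t)$ is also a solution, it is enough to consider positive times.

\begin{lemma}\label{L:criterion}
A solution $u$ scatters forward in time if and only if $\|u(t)\|_\infty\to0$ as $t\to+\infty$.
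\end{lemma}

\begin{proof}
Linear solutions with $H^1$ data tend to $0$ in $L^\infty$, by the dispersive estimate and density. This gives one implication. For the other, set
\[
\delta_T=\sup_{t\geq T}\big(\|u(t)\|_\infty^{p_1-4}+\|u(t)\|_\infty^{p_0-4}\big),\qquad X(T')=\|u\|_{L^6((T,T'),W^{1,6})}.
\]
The function $X$ is finite and continuous, and $X(T)=0$. The nonlinearity is bounded by $C\delta_TX(T')^5$ in $L^{6/5}((T,T'),W^{1,6/5})$, so Strichartz estimates give $X\leq C\|u(T)\|_{H^1}+C\delta_TX^5$. For large $T$, a continuity argument shows that $X$ is bounded. The nonlinearity is then in $L^{6/5}((T,\infty),W^{1,6/5})$, and $e^{-it\Delta}u(t)$ converges in $H^1$.
\end{proof}

\subsection{The mass variable}
For $u\in H^1(\R)\setminus\{0\}$, let
\[
\rho=|u|^2,\qquad j=2\Im(\overline u\,\partial_xu),\qquad \mm(x)=\int_{-\infty}^x\rho .
\]
For $y\geq0$, let
\[
F(y)=\frac{4}{p_1+2}\,y^{p_1/2}-\frac{4}{p_0+2}\,y^{p_0/2},\qquad f=F'.
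\]

\begin{lemma}\label{L:massvar}
Let $M=M(u)$. There is a unique nonnegative $R=R_u\in H^1_0(0,M)$ such that $\rho=R\circ\mm$. It satisfies $\partial_x\rho=\rho\,R'(\mm)$ a.e.\ on $\{\rho>0\}$, $\max R=\|u\|_\infty^2$, $\|R'\|_2\leq2\|\partial_xu\|_2$ and
\begin{equation}\label{energy}
E(u)\geq\EEE(R):=\frac14\int_0^M\big(R'^2-2F(R)\big)\,dm,
\end{equation}
with equality if $u\geq0$.
\end{lemma}

\begin{proof}
The map $\mm$ is a $C^1$ diffeomorphism from $\{\rho>0\}$ onto an open subset of $(0,M)$ of full measure, and $dm=\rho\,dx$. Define $k$ on this subset by $k\circ\mm=\partial_x\rho/\rho$. Then $\int k^2\,dm=4\int(\partial_x|u|)^2dx$. Set $R(m)=\int_0^mk$. Since $\partial_x\rho=0$ a.e.\ on $\{\rho=0\}$, we have $R(\mm(x))=\int_{-\infty}^x\partial_x\rho=\rho(x)$. The other claims follow, because the range of $\mm$ contains $(0,M)$ and the potential energy equals $-\frac12\int\rho F(\rho)\,dx$.
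\end{proof}

\subsection{Stationary waves}\label{sub:waves}
The function $F$ has a unique maximum point $A_*$, with $f>0$ on $(0,A_*)$ and $f<0$ on $(A_*,\infty)$. Equation \eqref{Ell} is solved by quadrature from its first integral
\[
Q_\omega'^2=\big(\omega-\tfrac12F(Q_\omega^2)\big)Q_\omega^2 .
\]
One finds that $2\omega_*=F(A_*)$, and that $A=\|Q_\omega\|_\infty^2$ is the root of $F(A)=2\omega$ in $(0,A_*)$. Let
\[
q=R_{Q_\omega},\qquad L=\tfrac12M(Q_\omega).
\]
Then $q'\circ\mm=2Q_\omega'/Q_\omega$. Hence $q'^2=4\omega-2F(q)$ and
\begin{equation}\label{ode}
q''+f(q)=0,\qquad q(0)=0,\qquad q'(0)=2\sqrt\omega .
\end{equation}
The function $q$ is symmetric about $L$, and $q'>0$ on $[0,L)$, $q'(L)=0$, $q(L)=A$. Since $q''(L)=-f(A)\neq0$, the length $L$ is a $C^1$ function of $\omega$. It is given by
\[
L=\int_0^A\frac{dy}{\sqrt{2F(A)-2F(y)}}.
\]
It tends to $+\infty$ as $\omega\to0$, because $F(A)=o(A^2)$. By Fatou's lemma it also tends to $+\infty$ as $\omega\to\omega_*$. Thus $m_\sharp$ is attained at a critical point of $\omega\mapsto M(Q_\omega)$, and $\mathsf e_\sharp(m)$ is attained for $m\geq m_\sharp$.

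\subsection{A Morawetz identity}
For a weight $h$ on an interval, we set
\[
\JJJ_h(R)=\int\big(2hRR'^2+h'R^2R'-hR^2f(R)\big)\,dm .
\]

\begin{lemma}\label{L:Morawetz}
Let $u$ be a solution of mass $M>0$. Let $h$ be Lipschitz on $[0,M]$, and let $b$ be a primitive of $h$. Then, for all $T>0$,
\[
\int_0^T\JJJ_h\big(R_{u(t)}\big)\,dt\leq4\,\|b\|_{L^2(0,M)}\sup_t\|\partial_xu(t)\|_2 .
\]
\end{lemma}

\begin{proof}
Let $I(t)=\int b(\mm)\,j\,dx$. By the Cauchy--Schwarz inequality, $|I|\leq2\|b\|_{L^2(0,M)}\|\partial_xu\|_2$. It suffices to show that
\begin{equation}\label{identity}
I(T)-I(0)=\int_0^T\JJJ_h\big(R_{u(t)}\big)\,dt .
\end{equation}
Assume first that $h$ is smooth on $\R$ and that $u_0\in H^3$. The local conservation laws of mass and momentum read
\[
\partial_t\mm=-j,\qquad \partial_tj+\partial_x\big(4|\partial_xu|^2-\partial_x^2\rho-\rho^2f(\rho)\big)=0 .
\]
Using $4\rho|\partial_xu|^2=(\partial_x\rho)^2+j^2$ and integrating by parts, we obtain
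\begin{align*}
I'(t)&=\int h(\mm)\big(-j^2+4\rho|\partial_xu|^2-\rho\,\partial_x^2\rho-\rho^3f(\rho)\big)\,dx\\
&=\int\big(2h(\mm)(\partial_x\rho)^2+h'(\mm)\rho^2\partial_x\rho-h(\mm)\rho^3f(\rho)\big)\,dx .
\end{align*}
The time integral of this identity extends to $u_0\in H^1$ by continuous dependence. By Lemma \ref{L:massvar}, the last line equals $\JJJ_h(R_{u(t)})$. For Lipschitz $h$, \eqref{identity} follows by mollification and dominated convergence.
\end{proof}

\section{Variational properties}\label{S:var}

Fix $\omega$ such that $\frac{d}{d\omega}M(Q_\omega)\leq0$, and let $q$, $L$, $A$ be as in Subsection \ref{sub:waves}. On $[0,L]$, let $\psi=\partial_\omega q$ be the derivative of the solution of \eqref{ode} with respect to $\omega$. It satisfies
\[
\psi''+f'(q)\psi=0,\qquad\psi(0)=0,\qquad\psi'(0)>0,\qquad\psi'q'-\psi q''=2 .
\]
The last identity shows that $\psi/q'$ is increasing on $[0,L)$ and that $\psi(L)=2/f(A)$. Thus $\psi>0$ on $(0,L]$. Differentiating the relation $q'(L)=0$ in $\omega$ gives $\psi'(L)=f(A)\frac{dL}{d\omega}$. Therefore
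\[
\lambda:=-A\psi'(L)\geq0,
\]
and $\lambda=0$ if and only if $\frac{d}{d\omega}M(Q_\omega)=0$. We define
\[
h=\psi/q^2\ \text{ on }(0,L],\qquad h(2L-m)=h(m).
\]
This weight is locally Lipschitz on $(0,2L)$, and
\begin{equation}\label{hbound}
0<h(m)\leq\frac{C}{\min(m,2L-m)} .
\end{equation}

\begin{theorem}\label{T:positivity}
There is a Borel function $D:(0,2L)\times[0,\infty)\to[0,1]$, continuous in its second variable, with the following properties.
\begin{enumerate}
\item For almost every $m$, $D(m,y)=0$ if and only if $y\in\{0,q(m)\}$.
\item Let $R\in H^1(0,2L)$ be nonnegative, with compact support in $(0,2L)$. If $\lambda>0$, assume also that $R\leq A$. Then
\[
\JJJ_h(R)\geq\DDD(R):=\int_0^{2L}D(m,R(m))\,dm .
\]
\end{enumerate}
\end{theorem}

The proof occupies Subsections \ref{sub:weight} to \ref{sub:above}. By symmetry, it is enough to prove the corresponding inequality on $(0,L)$, with no condition at $m=L$.

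\subsection{Properties of the weight}\label{sub:weight}
Write $f(y)=y\,\phi(\log y)$, where
\[
\phi(s)=c_1e^{\alpha s}-c_0e^{\beta s},\qquad\alpha=\frac{p_1-4}{2}\in(0,1],\qquad\beta=\frac{p_0-4}{2}>\alpha,
\]
and $c_0,c_1>0$. A dot denotes $d/ds$ and a prime denotes $d/dm$. We set
\[
\mu_\alpha=\alpha c_1e^{\alpha s},\qquad\mu_\beta=\beta c_0e^{\beta s},\qquad\text{so that}\quad\dot\phi=\mu_\alpha-\mu_\beta .
\]
Since $f>0$ on $(0,A]$ and $\dot\phi\leq\alpha\phi$,
\begin{equation}\label{growth}
\phi>0\quad\text{and}\quad\dot\phi\leq\phi\qquad\text{on }(-\infty,\log A].
\end{equation}

Let $a_1,a_2>0$. Replace $q(m)$, $\psi(m)$, $R(m)$ by $a_1q(a_2m)$, $a_1\psi(a_2m)$, $a_1R(a_2m)$, and $\phi$ by $a_2^2\phi(\cdot-\log a_1)$. This preserves the equations for $q$ and $\psi$, and multiplies $\JJJ_h$ and $\lambda$ by positive constants. We may therefore assume that the maximum of $\phi$ on $(-\infty,\log A]$ equals $1$ and is attained at $s=0$. Then $A\geq1$ and $\dot\phi>0$ on $(-\infty,0)$. If $A>1$, then moreover $\dot\phi(0)=0$ and $\dot\phi<0$ on $(0,\infty)$.

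On $(0,L]$, define
\[
s=\log q,\qquad r=\frac\psi q,\qquad\nu=\psi q,\qquad N=\psi q'-\psi'q,\qquad n=\frac N\nu=-\frac{r'}{r}.
\]
When no argument is written, $\phi$, $\dot\phi$, $\mu_\alpha$ and $\mu_\beta$ are evaluated at $s(m)$. The equations for $q$ and $\psi$ give
\begin{equation}\label{basic}
s''=-\phi-s'^2,\qquad\nu'=(2s'-n)\nu,\qquad N'=\nu\dot\phi,
\end{equation}
with $N(0)=0$ and $N(L)=\lambda$. It follows that
\begin{equation}\label{nus}
\Big(\frac{\nu}{s'}\Big)'=\nu\Big(3+\frac{\phi-ns'}{s'^2}\Big)\qquad\text{on }(0,L).
\end{equation}
Near $m=0$ we have $\nu\simeq m^2$ and $s'\simeq1/m$. The functions $n$ and $r$ extend continuously to $[0,L]$, and $r>0$ there. We also note that
\begin{equation}\label{A=1}
A=1\ \Longrightarrow\ \lambda=\int_0^L\nu\dot\phi\,dm>0 .
\end{equation}

\begin{lemma}\label{L:weight}
On $(0,L)$ we have
\[
\text{\rm(i) }\ 0\leq ns'\leq\frac\phi4,\qquad
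\text{\rm(ii) }\ 1\leq\frac{r(0)}{r(m)}\leq\frac32,\qquad
\text{\rm(iii) }\ \frac{\mu_\beta}{3+\beta}\leq\frac{\mu_\alpha}{3+\alpha}.
\]
\end{lemma}

\begin{proof}
The derivative $N'=\nu\dot\phi$ changes sign at most once, from positive to negative. Since $N(0)=0$ and $N(L)\geq0$, we get $N\geq0$. Hence $n\geq0$ and $r$ is nonincreasing. By \eqref{basic} and \eqref{growth},
\[
\big(\tfrac14\nu q\phi-Nq'\big)'=\tfrac34\nu q\big(s'(\phi-\dot\phi)+n\phi\big)\geq0 .
\]
The function being differentiated equals $\nu q(\frac14\phi-ns')$ and vanishes at $0$. This proves (i).

Let $\tilde\psi=q+\frac12mq'$. Since $f'(q)=\phi+\dot\phi$, we have $\tilde\psi''+f'(q)\tilde\psi=q(\dot\phi-\phi)\leq0$. Therefore $\psi\tilde\psi'-\psi'\tilde\psi\leq0$, and $\tilde\psi/\psi$ is nonincreasing. Its values at $0$ and $L$ are $\frac{3}{2r(0)}$ and $\frac1{r(L)}$. This proves (ii).

Let $\bar\phi=\frac{\mu_\alpha}{3+\alpha}-\frac{\mu_\beta}{3+\beta}$, so that $3\bar\phi+\frac{d}{ds}\bar\phi=\dot\phi$. By \eqref{nus},
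\[
\Big(\frac{\nu\bar\phi}{s'}-N\Big)'=\nu\bar\phi\,\frac{\phi-ns'}{s'^2}.
\]
We have $\bar\phi>0$ for small $m$. If $\bar\phi$ had a first zero $m_1<L$, integrating over $(0,m_1)$ and using (i) would give $N(m_1)<0$. This proves (iii).
\end{proof}

\subsection{Factoring out the stationary wave}
Let $R$ be as in Theorem \ref{T:positivity}. We replace $R$ by $\max(R,\delta q)$ with $0<\delta<1$, which preserves the bound $R\leq A$. As $\delta\to0$, both sides of the desired inequality converge, because $hq$ and $h'q^2$ are bounded and $D$ will be bounded and continuous in $y$. We can thus assume that
\[
R=qe^z,\qquad z\in H^1(0,L).
\]
Since $hR^3=\nu e^{3z}$ and $h'/h=-n-s'$, the integrand of $\JJJ_h$ is
\[
\nu e^{3z}\big(2z'^2+(3s'-n)z'+s'^2-ns'-\phi(s+z)\big).
\]
By \eqref{basic}, $(\nu s'e^{3z})'=\nu e^{3z}(3s'z'+s'^2-ns'-\phi)$. Moreover $\nu s'=\psi q'$ vanishes at $0$ and at $L$. The contribution of $(0,L)$ to $\JJJ_h(R)$ is therefore
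\begin{equation}\label{J}
J(z)=\int_0^L\nu e^{3z}\big(2z'^2-nz'+\phi(s)-\phi(s+z)\big)\,dm .
\end{equation}
The integrand vanishes a.e.\ on $\{z=0\}$, so that
\[
J(z)=J\big(\min(z,0)\big)+J\big(\max(z,0)\big).
\]
We treat the two signs separately. In each case we prove
\begin{equation}\label{goal}
J(z)\geq\int_0^LD_0(m,z(m))\,dm
\end{equation}
with an explicit function $D_0$. For almost every $m$, this function is continuous in $z$, vanishes at $z=0$, is positive for $z\neq0$, and tends to $0$ as $z\to-\infty$. Theorem \ref{T:positivity} then follows with $D(m,qe^z)=\min(1,D_0(m,z))$ and $D(m,0)=0$.

\subsection{Positivity below the stationary wave}
Here $z\leq0$. For $\kappa>0$, let
\[
\gamma_\kappa(z)=\int_0^ze^{\kappa\tau}\,d\tau=\frac{e^{\kappa z}-1}{\kappa}.
\]
For $z<0$, this quantity is negative, and it is strictly increasing and concave in $\kappa$. Moreover
\begin{equation}\label{gamma}
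\gamma_\kappa^2=2\int_0^{|z|}e^{-\kappa\tau}\int_0^\tau e^{-\kappa\tau'}d\tau'\,d\tau\leq2\int_0^{|z|}\tau e^{-\kappa\tau}d\tau=2\,\partial_\kappa\gamma_\kappa .
\end{equation}
We let $\kappa$ depend on $m$ through
\[
\frac1{3+\kappa(m)}=\frac1{3+\alpha}-\frac14\log\frac{r(0)}{r(m)}.
\]
By Lemma \ref{L:weight}~(ii) and the inequalities $\frac14\log\frac32<\frac18\leq\frac1{2(3+\alpha)}$, the function $\kappa$ is well defined and
\begin{equation}\label{kappa}
\alpha\leq\kappa<3+2\alpha,\qquad\kappa'=\tfrac14(3+\kappa)^2n .
\end{equation}
We add to $J(z)$ the nonpositive quantity
\[
\int_0^L\big(Ne^{3z}\gamma_\kappa(z)\big)'\,dm=\lambda e^{3z(L)}\gamma_{\kappa(L)}(z(L)).
\]
Using $3\gamma_\kappa+e^{\kappa z}-1=(3+\kappa)\gamma_\kappa$, we obtain
\[
J(z)\geq\int_0^L\nu e^{3z}\Big(2z'^2+(3+\kappa)n\gamma_\kappa z'+n\kappa'\,\partial_\kappa\gamma_\kappa+B\Big)\,dm,
\]
where
\[
B=\dot\phi(s)\gamma_\kappa+\phi(s)-\phi(s+z)=\mu_\alpha(\gamma_\kappa-\gamma_\alpha)-\mu_\beta(\gamma_\kappa-\gamma_\beta).
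\]
The first two terms in the parenthesis add up to at least $-\frac18(3+\kappa)^2n^2\gamma_\kappa^2$. By \eqref{gamma} and \eqref{kappa}, the third term is at least $\frac18(3+\kappa)^2n^2\gamma_\kappa^2$. Hence \eqref{goal} holds with $D_0=\nu e^{3z}B$.

It remains to check that $B>0$ for $z<0$. If $\alpha\leq\kappa\leq\beta$, this follows from the strict monotonicity of $\gamma_\kappa$ in $\kappa$. If $\kappa>\beta$, concavity gives $\gamma_\kappa-\gamma_\beta\leq\frac{\kappa-\beta}{\kappa-\alpha}(\gamma_\kappa-\gamma_\alpha)$. By Lemma \ref{L:weight}~(iii) and \eqref{kappa},
\begin{align*}
B&\geq\frac{\gamma_\kappa-\gamma_\alpha}{\kappa-\alpha}\,\frac{\mu_\alpha}{3+\alpha}\Big((3+\alpha)(\kappa-\alpha)-(3+\beta)(\kappa-\beta)\Big)\\
&=\frac{\gamma_\kappa-\gamma_\alpha}{\kappa-\alpha}\,\frac{\mu_\alpha}{3+\alpha}\,(\beta-\alpha)(3+\alpha+\beta-\kappa)>0 .
\end{align*}

\subsection{Positivity above the stationary wave}\label{sub:above}
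Here $z\geq0$. If $\lambda>0$, we also know that $s+z\leq\log A$, and in particular that $z(L)=0$. Thus $N(e^{3z}-1)$ vanishes at $0$ and at $L$ in all cases. We integrate by parts the term $-\nu ne^{3z}z'=-\frac13N(e^{3z}-1)'$ in \eqref{J}, and find
\[
J(z)=\int_0^L\nu\big(2e^{3z}z'^2-W\big)\,dm .
\]
Here, with $\chi=3\phi+\dot\phi$,
\[
W=e^{3z}\big(\phi(s+z)-\phi(s)\big)-\frac{e^{3z}-1}{3}\,\dot\phi(s)=\int_0^ze^{3\tau}\big(\chi(s+\tau)-\chi(s)\big)\,d\tau .
\]
Let $L_0\in(0,L]$ be the point where $s=0$.

\medskip
\emph{Step 1. The interval $(L_0,L)$.} This interval is nonempty only if $A>1$. In that case $\mu_\beta\geq\mu_\alpha$ for $s\geq0$. Therefore
\begin{equation}\label{chi}
\chi(0)=3,\qquad\dot\chi=(3+\alpha)\mu_\alpha-(3+\beta)\mu_\beta<0\quad\text{on }[0,\infty).
\end{equation}
So $W<0$ for $z>0$, and we take $D_0=-\nu W$ on $(L_0,L)$.

\medskip
\emph{Step 2. An auxiliary function.} For $s<0$ and $z\geq0$, let
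\[
\Theta(s,z)=\phi\big(\min(s+z,0)\big)-\phi(s),\qquad G(s,z)=\int_0^ze^{3\tau}\Theta(s,\tau)\,d\tau .
\]
Then $0\leq\Theta\leq1-\phi$. The function $G$ is $C^1$, and it is positive for $z>0$. We claim that, at the points $(s(m),z(m))$ with $0<m<L_0$,
\begin{align}
W&\leq3G+\partial_sG,\label{G1}\\
e^{3z}\Theta^2&\leq(5-3\phi)\,G,\label{G2}\\
\partial_sG&\geq-\frac{\dot\phi}{1-\phi}\,G.\label{G3}
\end{align}

For $s+\tau<0$, we have $(3\Theta+\partial_s\Theta)(s,\tau)=\chi(s+\tau)-\chi(s)$. By \eqref{A=1}, the case $s+\tau>0$ with $\tau\leq z$ can only occur if $A>1$. In that case $(3\Theta+\partial_s\Theta)(s,\tau)=3-\chi(s)\geq\chi(s+\tau)-\chi(s)$ by \eqref{chi}. This proves \eqref{G1}.

By \eqref{growth}, $\partial_z\Theta\leq1$. Hence
\[
\partial_z(e^{3z}\Theta^2)=e^{3z}\Theta\,(3\Theta+2\partial_z\Theta)\leq(5-3\phi)\,e^{3z}\Theta,
\]
which gives \eqref{G2}.

On $(-\infty,0)$, the ratio $\ddot\phi/\dot\phi=\alpha-(\beta-\alpha)\frac{\mu_\beta}{\mu_\alpha-\mu_\beta}$ is decreasing. Thus $\dot\phi$ is a concave function of $\phi\in(0,1]$. As $\dot\phi(0)\geq0$, it follows that
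\[
\dot\phi(s+\tau)\geq\frac{1-\phi(s+\tau)}{1-\phi(s)}\,\dot\phi(s)\qquad\text{for }s\leq s+\tau<0 .
\]
This says that $\partial_s\Theta\geq-\frac{\dot\phi}{1-\phi}\Theta$ when $s+\tau<0$. For $s+\tau>0$ the same relation holds with equality. This proves \eqref{G3}.

\medskip
\emph{Step 3. The calibration on $(0,L_0)$.} Let
\[
\eps=\frac{1-\phi}{8s'^2},\qquad\Lambda=(1+\eps)\,\frac{\nu}{s'}\,G(s,z).
\]
By \eqref{growth} and $\phi(0)=1$, we have $\phi(\log y)\geq y$ for $0<y\leq1$. Consequently $q\leq\phi$ and $q'^2=2\int_q^Af\geq\frac23(1-q^3)$ on $(0,L_0)$. Hence $s'^2\geq\frac{2(1-\phi^3)}{3\phi^2}$, and
\begin{equation}\label{eps}
0<\eps\leq\frac{3\phi^2}{16(1+\phi+\phi^2)}\leq\frac{\phi}{16}.
\end{equation}
The function $\Lambda$ is locally absolutely continuous on $(0,L_0)$ and tends to $0$ at $0$. It also tends to $0$ at $L_0$, because $G/s'\lesssim(1-\phi)/s'=\sqrt{8\eps(1-\phi)}$.

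By \eqref{nus},
\[
\frac{\Lambda'}{\nu}=(1+\eps)(3G+\partial_sG)+\frac{G}{s'^2}\Big(s'\eps'+(1+\eps)(\phi-ns')\Big)+\frac{1+\eps}{s'}\,e^{3z}\Theta z' .
\]
We estimate the terms in turn. By \eqref{G1} and \eqref{G3},
\[
(1+\eps)(3G+\partial_sG)-W\geq\eps\,(3G+\partial_sG)\geq\frac{G}{s'^2}\cdot\frac{3(1-\phi)-\dot\phi}{8}.
\]
By \eqref{basic} and Lemma \ref{L:weight}~(i),
\[
s'\eps'=\frac{2(1-\phi)-\dot\phi}{8}+2\phi\eps,\qquad\phi-ns'\geq\frac34\phi .
\]
Completing the square and using \eqref{G2},
\[
2e^{3z}z'^2+\frac{1+\eps}{s'}\,e^{3z}\Theta z'\geq-\frac{G}{s'^2}\cdot\frac{(1+\eps)^2(5-3\phi)}{8}.
\]
We add these bounds and use $\dot\phi\leq\phi$. This gives
\[
2e^{3z}z'^2-W+\frac{\Lambda'}{\nu}\geq\frac{G}{s'^2}\,Z,
\]
where
\begin{align*}
Z&=\frac{5-7\phi}{8}+2\phi\eps+\frac34(1+\eps)\phi-\frac{(1+\eps)^2(5-3\phi)}{8}\\
&=\frac\phi4+\eps\Big(\frac{11}{4}\phi-\frac{(2+\eps)(5-3\phi)}{8}\Big).
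\end{align*}
By \eqref{eps}, $Z\geq\frac\phi4-\frac{15}{8}\eps\geq\frac\phi8$. We multiply by $\nu$, integrate over compact subintervals of $(0,L_0)$ and pass to the limit:
\[
\int_0^{L_0}\nu\big(2e^{3z}z'^2-W\big)\,dm\geq\int_0^{L_0}\frac{\nu\phi\,G}{8s'^2}\,dm .
\]
Together with Step 1, this proves \eqref{goal}, with $D_0=\nu\phi G/(8s'^2)$ on $(0,L_0)$. The proof of Theorem \ref{T:positivity} is complete. \qed

\subsection{Lower bounds on the energy}
We return to the original normalization of Subsection \ref{sub:waves}.

\begin{lemma}\label{L:energy}
Let $R\in H^1_0(0,2L)$ be nonnegative.
\begin{enumerate}
\item If $\max R=A$, then $\EEE(R)\geq E(Q_\omega)$.
\item If $\max R\geq A$, then $\EEE(R)\geq\mathsf e_\sharp(2L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $F(R)\leq F(A)$, and $R$ goes from $0$ to $A$ and back. Hence
\begin{align*}
4\EEE(R)+4LF(A)&\geq2\int_0^{2L}|R'|\sqrt{2F(A)-2F(R)}\,dm\\
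&\geq4\int_0^A\sqrt{2F(A)-2F(y)}\,dy .
\end{align*}
Both inequalities are equalities for $R=q$, and $\EEE(q)=E(Q_\omega)$. This proves (1).

Since $F$ is bounded from above, $\EEE$ is coercive on the weakly closed set $\{R\in H^1_0:\ R\geq0,\ \max R\geq A\}$. It is also weakly lower semicontinuous, so it has a minimizer $R_0$ on this set. If $\max R_0=A$, then (2) follows from (1).

Suppose that $A'=\max R_0>A$. For $\zeta\in C_c^\infty(0,2L)$ and small $\tau$, the function $|R_0+\tau\zeta|$ is admissible. Therefore $R_0''+f(R_0)=0$. By uniqueness for this equation, $R_0>0$ on $(0,2L)$, $R_0'(0)=2\sqrt{\omega'}$ for some $\omega'>0$, and $f(A')>0$. Thus $A'<A_*$, and $2\omega'=F(A')<2\omega_*$. In view of \eqref{ode}, $R_0=R_{Q_{\omega'}}$ and $M(Q_{\omega'})=2L$. Hence $\EEE(R_0)=E(Q_{\omega'})\geq\mathsf e_\sharp(2L)$.
\end{proof}

\section{Scattering}\label{S:scatt}

\subsection{Proof of Theorem \ref{T:rigidity}}
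We keep the notation $q$, $L$, $A$, $h$, $\DDD$ of Section \ref{S:var}. We can assume that $M=M(u)\in(0,2L]$. Let $R(t)$ be the function $R_{u(t)}$, translated to the interval $[L-\frac M2,L+\frac M2]$ and extended by $0$. By Lemma \ref{L:massvar}, $R(t)$ is bounded in $H^1_0(0,2L)$. If $\lambda>0$, then $R(t)\leq A$ for $t\geq0$.

\medskip
\emph{Step 1. Morawetz estimate.} We prove that
\begin{equation}\label{Mor}
\int_0^\infty\DDD(R(t))\,dt<\infty .
\end{equation}
The weight $h$ is singular at the endpoints, so we introduce a dilation. For $\frac12\leq\sigma<1$, let
\[
h_\sigma(m)=h\Big(L+\sigma\Big(m-\frac M2\Big)\Big),\qquad R_\sigma(t,m)=R\Big(t,L+\frac{m-L}{\sigma}\Big).
\]
Then $h_\sigma$ is Lipschitz on $[0,M]$, and $R_\sigma(t)$ has compact support in $(0,2L)$. A change of variable gives
\[
\JJJ_{h_\sigma}(R_{u(t)})=\sigma\,\JJJ_h(R_\sigma(t))-\Big(\frac1\sigma-\sigma\Big)\int_0^{2L}hR_\sigma^2f(R_\sigma)\,dm .
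\]
The $H^1_0$ bound implies $R_\sigma^2\lesssim\min(m,2L-m)$. By \eqref{hbound}, the last integral is bounded uniformly in $t$ and $\sigma$.

By \eqref{hbound} again, the primitive of $h$ vanishing at $L$ has at most logarithmic singularities, so it belongs to $L^2(0,2L)$. The primitives of $h_\sigma$ vanishing at $M/2$ are therefore bounded in $L^2(0,M)$. Lemma \ref{L:Morawetz} and Theorem \ref{T:positivity} now give
\[
\sigma\int_0^T\DDD(R_\sigma(t))\,dt\leq C+C(1-\sigma)T,
\]
with $C$ independent of $\sigma$ and $T$. By dominated convergence, $\DDD$ is continuous for the uniform norm. Letting $\sigma\to1$ and then $T\to\infty$, we obtain \eqref{Mor}.

\medskip
\emph{Step 2. Convergence of the density.} Given $t$ and $m\in(0,M)$, choose $x$ such that $\mm(t,x)=m$. Then $R_{u(t)}(m)=\rho(t,x)$ and $R_{u(t')}(\mm(t',x))=\rho(t',x)$. Since $H^1\subset C^{1/2}$, we deduce that
\[
\|R(t)-R(t')\|_\infty\leq\|\rho(t)-\rho(t')\|_\infty+C\|\rho(t)-\rho(t')\|_{1}^{1/2}.
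\]
By Subsection \ref{sub:Cauchy}, the map $t\mapsto R(t)$ is uniformly continuous with values in $C([0,2L])$. Its range has compact closure in this space. Hence $t\mapsto\DDD(R(t))$ is uniformly continuous, and it tends to $0$ by \eqref{Mor}.

Any limit point $R_\infty$ of $R(t)$ as $t\to\infty$ thus satisfies $R_\infty(m)\in\{0,q(m)\}$ almost everywhere. Since $R_\infty$ is continuous and $q>0$ on $(0,2L)$, we have $R_\infty=0$ or $R_\infty=q$. By continuity in time, $R(t)$ converges uniformly to one of these two functions.

If the limit is $0$, then $\|u(t)\|_\infty\to0$, and $u$ scatters by Lemma \ref{L:criterion}.

\medskip
\emph{Step 3. Convergence to the travelling wave.} Assume that $R(t)\to q$. Since $q>0$ on $(0,2L)$, we must have $M=2L$. Let $t_k\to\infty$. It suffices to prove \eqref{conv} along a subsequence of $(t_k)_k$.

Choose $x_k$ such that $\mm(t_k,x_k)=L$. The function $\mm_k=\mm(t_k,\cdot+x_k)$ solves $\mm_k'=R(t_k,\mm_k)$ with $\mm_k(0)=L$. The cumulative mass $\mm_Q$ of $Q_\omega$ solves $\mm_Q'=q(\mm_Q)$ with $\mm_Q(0)=L$, and $q$ is Lipschitz. By Gronwall's lemma, $\mm_k\to\mm_Q$ locally uniformly. Hence $|u(t_k,\cdot+x_k)|\to Q_\omega$ locally uniformly. After extraction, $u(t_k,\cdot+x_k)$ converges weakly in $H^1$ to a function $U_0$ with $|U_0|=Q_\omega$. The masses are equal, so the convergence is strong in $L^2$. In particular $P(U_0)=P(u)$.

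Let $U$ be the solution with initial data $U_0$. By \eqref{Lip} and the $H^1$ bound, $u(t_k+t,\cdot+x_k)\to U(t)$ in $L^2\cap L^\infty$ for each $t$. Since $R(t_k+t)\to q$, the cumulative mass $\mm_U$ of $U$ satisfies $\partial_x\mm_U=q(\mm_U)$. Thus
\[
\mm_U(t,x)=\mm_Q(x-y(t))
\]
for a continuous function $y$ with $y(0)=0$.

We have $\partial_t\mm_U=-j_U$ with $j_U\in C(\R,L^2)$. As $t\to0$, it follows that
\[
\frac{y(t)}{t}\big(Q_\omega^2+o(1)\big)=\frac{\mm_U(0)-\mm_U(t)}{t}\longrightarrow j_U(0)\qquad\text{in }L^2 .
\]
So $j_U(0)$ is a constant multiple of $Q_\omega^2$. As $|U_0|=Q_\omega>0$, this means that the phase of $U_0$ is affine: $U_0=e^{i(\vartheta+\xi x)}Q_\omega$. Finally $\xi M=P(U_0)=P(u)$. This proves \eqref{conv}. \qed

\subsection{Proof of Theorem \ref{T:dichotomy}}
By \eqref{energy}, Lemma \ref{L:energy}~(1) and the conservation laws, $\|u(t)\|_\infty\neq\|Q_\omega\|_\infty$ for all $t$. By continuity, the difference of these two norms has a constant sign.

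If $\|u(t)\|_\infty>\|Q_\omega\|_\infty$ for all $t$, then Lemma \ref{L:criterion} rules out scattering in both directions.

Otherwise Theorem \ref{T:rigidity} applies to $u$ and to $\overline u(-t)$. If \eqref{conv} held, a sequence of translates and phase shifts of $u(t)$ would converge to $e^{i\xi x}Q_\omega$, strongly in $L^2\cap L^\infty$ and weakly in $H^1$. This would give $E(u)\geq E(e^{i\xi x}Q_\omega)\geq E(Q_\omega)$, contrary to the assumption. Hence $u$ scatters in both directions. \qed

\subsection{Proof of Theorem \ref{T:main}}
Suppose first that $M(u_0)<m_\sharp$. Choose $\omega$ with $M(Q_\omega)=m_\sharp$. Then $\frac{d}{d\omega}M(Q_\omega)=0$, and Theorem \ref{T:rigidity} shows that $u$ scatters in both directions.

Suppose next that $M(u_0)\geq m_\sharp$. Let $\omega$ be the smallest frequency such that $M(Q_\omega)=M(u_0)$. Since the mass of the stationary waves tends to $+\infty$ as the frequency tends to $0$, we have $\frac{d}{d\omega}M(Q_\omega)\leq0$. By assumption,
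\[
\EEE(R_{u_0})\leq E(u_0)<\mathsf e_\sharp(M(u_0))\leq E(Q_\omega).
\]
Lemma \ref{L:energy}~(2) then gives $\|u_0\|_\infty<\|Q_\omega\|_\infty$, and $u$ scatters in both directions by Theorem \ref{T:dichotomy}. \qed

\begin{thebibliography}{99}

\bibitem{Ca03} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{Cheng20} X.~Cheng, Scattering for the mass super-critical perturbations of the mass critical nonlinear Schr\"odinger equations, \emph{Illinois J. Math.} 64 (2020).

\bibitem{CoGrTz09} J.~Colliander, M.~Grillakis and N.~Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{CoPe03} A.~Comech and D.~Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, \emph{Comm. Pure Appl. Math.} 56 (2003).

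\bibitem{CuMa18} S.~Cuccagna and M.~Maeda, Long time oscillation of solutions of nonlinear Schr\"odinger equations near minimal mass ground state, arXiv:1809.06584.

\bibitem{DuPh24} T.~Duyckaerts and V.~T. Phan, Mass-energy scattering criterion for double power Schr\"odinger equations, arXiv:2402.13286.

\bibitem{KfLeTs22} P.~Kfoury, S.~Le Coz and T.-P. Tsai, Analysis of stability and instability for standing waves of the double power one dimensional nonlinear Schr\"odinger equation, \emph{C. R. Math. Acad. Sci. Paris} 360 (2022), 867--892.

\bibitem{KiMuVi21} R.~Killip, J.~Murphy and M.~Visan, Cubic-quintic NLS: scattering beyond the virial threshold, arXiv:2007.07406.

\bibitem{KiOhPoVi17} R.~Killip, T.~Oh, O.~Pocovnicu and M.~Visan, Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{LeNo20} M.~Lewin and S.~Rota Nodari, The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications, \emph{Calc. Var. Partial Differential Equations} 59 (2020).

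\bibitem{LiYa26} B.~Liu and B.~Yang, Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\leq1/2$, arXiv:2612.14554.

\bibitem{Maeda08} M.~Maeda, Stability and instability of standing waves for 1-dimensional nonlinear Schr\"odinger equation with multiple-power nonlinearity, \emph{Kodai Math. J.} 31 (2008), 263--271.

\bibitem{MaRaSi10} J.~Marzuola, S.~Raynor and G.~Simpson, A system of ODEs for a perturbation of a minimal mass soliton, arXiv:0905.0513.

\bibitem{Murphy21} J.~Murphy, Threshold scattering for the 2D radial cubic-quintic NLS, \emph{Comm. Partial Differential Equations} 46 (2021).

\bibitem{Ohta95} M.~Ohta, Stability and instability of standing waves for one dimensional nonlinear Schr\"odinger equations with double power nonlinearity, \emph{Kodai Math. J.} 18 (1995).

\bibitem{PlVe09} F.~Planchon and L.~Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

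\bibitem{TaViZh07} T.~Tao, M.~Visan and X.~Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{YaZhLi26} B.~Yang, L.~Zhang and B.~Liu, Nonradial threshold scattering for the planar cubic--quintic NLS, arXiv:2611.23741.

\bibitem{Zhang06} X.~Zhang, On the Cauchy problem of 3-D energy-critical Schr\"odinger equations with subcritical perturbations, \emph{J. Differential Equations} 230 (2006).

\end{thebibliography}

\end{document}
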